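# The energy-critical inhomogeneous NLS for all $0<b<2$: sharp scattering bounds and threshold dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy-critical inhomogeneous Schrödinger equation with non-radial data, for every $n\ge3$ and every $0<b<2$. We prove local well-posedness in $\dot H^1$, scattering in the defocusing case, and scattering below the ground state in the focusing case. At relative distance $\varepsilon$ below the ground state energy, the largest scattering size is of exact order $\log(1/\varepsilon)$. We also classify the solutions at the threshold energy whose kinetic energy does not exceed that of the ground state.

## 1. Introduction

Let $n\ge3$, $0<b<2$, $\alpha=\frac{4-2b}{n-2}$ and $\mu=\pm1$. Consider
$$iu_t+\Delta u=F(u):=\mu V(u)u,\qquad V(u)=|x|^{-b}|u|^\alpha,\qquad u(0)=u_0\in\dot H^1(\mathbb R^n).\tag{1.1}$$
A *solution* is a function $u\in C(I;\dot H^1)$ satisfying Duhamel's formula, with the integral taken in $\dot H^{-1}$. It *scatters* in a time direction if $e^{-it\Delta}u(t)$ converges in $\dot H^1$ in that direction. Write
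$$\|f\|=\|\nabla f\|_2,\qquad \mathcal P(f)=\int V(f)|f|^2,\qquad E(f)=\tfrac12\|f\|^2+\tfrac{\mu}{\alpha+2}\mathcal P(f),\qquad q=\tfrac{2(n+2)}{n-2}.$$
The focusing equation ($\mu=-1$) has the stationary solution
$$Q(x)=\Big(1+\frac{|x|^{2-b}}{(n-2)(n-b)}\Big)^{-\frac{n-2}{2-b}}.$$
Put $Q_\lambda=\lambda^{-(n-2)/2}Q(\cdot/\lambda)$ and, for $\mu=-1$,
$$\mathcal Q=\{e^{i\theta}Q_\lambda:\theta\in\mathbb R,\ \lambda>0\},\qquad \mathcal A=\{f\in\dot H^1:E(f)\le E(Q),\ \|f\|\le\|Q\|\}.$$

### Previous results

The best results known to me are the following.

* **Below the threshold.** Park [P], and independently Liu and Zhang (see [LYZ, Theorem 1.1]), proved scattering when $E(u_0)<E(Q)$ and $\|u_0\|<\|Q\|$, for $0<b<\min(2,n/2)$. This extended [CHL, CL, GM, GX]. Park's bound for $\iint|u|^q$ is an unspecified function of the energy. For the defocusing equation in the same range, see [P, YZL].
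* **Local theory.** For $b<\min(2,n/2)$ see Aloui and Tayachi [AT]. For $n=3$ and $3/2\le b<11/6$, Lee obtained local and small-data global well-posedness, as reported in [I, §1.1].
* **At the threshold.** Liu, Yang and Zhang [LYZ] classified threshold solutions for $n\in\{3,4,5\}$ and $b<1-(n-4)^2/2$. Campos, Farah and Murphy [CFM] treated $(n,b)=(3,1)$. Both papers also study radial data with $\|u_0\|>\|Q\|$, which we do not consider.
* **Size of the scattering norm.** For $b=0$ and radial data in dimensions $3,4,5$, Duyckaerts and Merle [DM2] found logarithmic growth near the threshold.

### Results

All three theorems hold for **every $n\ge3$ and $0<b<2$**, with no symmetry assumption.

**Theorem A.** For $\mu=\pm1$ and every $u_0\in\dot H^1$, (1.1) has a unique maximal solution. It conserves energy and, locally in time, depends continuously on $u_0$ in $C_t\dot H^1$.

**Theorem B.** Let $\mu=-1$. Every solution with $u_0\in\mathcal A$ is global. There are constants $c,C>0$, depending only on $n$ and $b$, such that the following hold.

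1. If $u_0\in\mathcal A$ and $E(u_0)\le(1-\varepsilon)E(Q)$ with $0<\varepsilon\le\frac12$, then $u$ scatters in both directions and
$$\iint_{\mathbb R\times\mathbb R^n}|u|^q\le C\log(1/\varepsilon).$$
2. For each such $\varepsilon$, some solution as in part 1 satisfies $\iint|u|^q\ge c\log(1/\varepsilon)$.
3. There is a solution $Q^-$ in $\mathcal A$, with energy $E(Q)$, that scatters as $t\to-\infty$ and converges exponentially to $Q$ in $\dot H^1$ as $t\to+\infty$. If $u_0\in\mathcal A$ and $E(u_0)=E(Q)$, then $u_0\in\mathcal Q$, or $u$ scatters in both directions, or $u=Q^-$ up to phase, scaling, time translation and time reversal.

**Theorem C.** Let $u$ be a maximal solution. If $\mu=1$, or if $\mu=-1$ and $\sup_t\|u(t)\|<\|Q\|$, then $u$ is global, belongs to $L^q_{t,x}$, and scatters in both directions.

These results go beyond the earlier ones in three ways.

* Large-data scattering is proved in the whole missing range $n=3$, $3/2\le b<2$. For $b\ge11/6$, even local existence appears to be new.
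* The unspecified bound is replaced by one of optimal order, for every $(n,b)$.
* The threshold classification in $\mathcal A$ holds for every $(n,b)$, including all $\alpha<1$.

### Method

If $n=3$ and $b\ge3/2$, then $\nabla Q\notin L^6$, so $Q$ lies outside the Strichartz class used in [P]. We therefore never take the gradient of the equation. We propagate $\dot H^1$ regularity by differences in time, an idea going back to Kato [K] and Pecher [Pe], combined with Tao's frequency envelopes. The controlling norm is an exotic Strichartz norm in the spirit of [TV].

The global argument adapts the interval counting of Bourgain [B] and Tao [T]; see Roy [R] for an earlier focusing use of that method. The main new point is to measure time by $(1-\|u(t)\|^2/\|Q\|^2)\,dt$. Together with a virial estimate of Duyckaerts–Merle type [DM1], this makes the counting uniform up to and including the threshold. No profile decomposition or modulation equations are needed.

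### Results used without proof

Put $m=n/2$. We use standard harmonic analysis and semigroup theory, and the following three results.

**(T1) Strichartz estimates** [KT, Theorem 10.1]. For $0\le\sigma\le1$ let $S_\sigma=L_t^{2/\sigma}L_x^{n/(m-\sigma),2}$ and $S_\sigma'=L_t^{2/(2-\sigma)}L_x^{n/(m+\sigma),2}$. For $\sigma,\tilde\sigma\in[0,1]$,
$$\|w\|_{S_\sigma}\lesssim\|w(t_0)\|_2+\|iw_t+\Delta w\|_{S'_{\tilde\sigma}}.$$

**(T2) Lipschitz nonlinearities** [C, Theorem 3.3.1]. Let $F_k(u)=\mu\min(V(u),k)u$ with $k<\infty$. This map is globally Lipschitz on $L^2$. For $H^2$ data, the equation $iu_t+\Delta u=F_k(u)$ has a global solution in $C_tH^2\cap C^1_tL^2$. It conserves
$$\tfrac12\|u\|^2+\mu\int G_k(x,u),\qquad G_k(x,z)=\int_0^{|z|}\min(|x|^{-b}y^\alpha,k)\,y\,dy.$$
We also write $F_\infty=F$.

**(T3) The sharp Hardy–Sobolev inequality and its stability** [L], [RSW], [WW]. We have $\mathcal P(Q)=\|Q\|^2$. Define $\|f\|_*=\|Q\|(\mathcal P(f)/\mathcal P(Q))^{1/(\alpha+2)}$. Then $\mathcal D(f):=\|f\|^2-\|f\|_*^2\ge0$ on $\dot H^1$, and for real-valued $f$,
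$$\mathcal D(f)\gtrsim\inf_{c\in\mathbb R,\ \lambda>0}\|f-cQ_\lambda\|^2.$$

## 2. Basic estimates

Constants may always depend on $n$ and $b$. We use the real pairings $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $(f,g)=\langle\nabla f,\nabla g\rangle$. Let $D_yf=f(\cdot+y)-f$. For dyadic $N$, let $P_N$ be a smooth Littlewood–Paley projection to $N/2\le|\xi|\le2N$. Put $\rho_{NM}=\min(N/M,M/N)$.

For $a>0$ write
$$[f]_a=\|f\|_{L^{n/a,\infty}},$$
using the equivalent norm $\sup_G|G|^{a/n-1}\int_G|f|$ when $a<n$. Then $[|x|^{-a}]_a<\infty$, and the indices $a$ add in Hölder's inequality. Interpolation between two different weak spaces controls the strong norms in between.

We use the embedding $\dot H^\sigma\subset L^{n/(m-\sigma),2}$ for $0\le\sigma<m$, and its dual. Since $\alpha(m-1)=2-b$,
$$[V(f)]_2\lesssim[f]_{m-1}^\alpha\lesssim\|f\|^\alpha.$$
For all $k\le\infty$ we also have
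$$|F_k(f)-F_k(g)|\le(1+\alpha)(V(f)+V(g))|f-g|.\tag{2.1}$$
Thus $F:\dot H^1\to L^{n/(m+1),2}\subset\dot H^{-1}$ is Lipschitz on bounded sets. Any solution has $u_t\in C_t\dot H^{-1}$, so $u(t)-u(t')\in\dot H^1\cap\dot H^{-1}\subset H^1$.

Real interpolation of the dispersive estimate gives
$$[e^{it\Delta}f]_{m-\sigma}\lesssim|t|^{-\sigma}[f]_{m+\sigma}\qquad(0<\sigma<m).\tag{2.2}$$
For $f\in\dot H^1$ and $a,\sigma>0$ with $a+\sigma<n$,
$$[f]_a\lesssim\sup_NN^\sigma[P_Nf]_{a+\sigma}\lesssim\sup_{y\neq0}|y|^{-\sigma}[D_yf]_{a+\sigma}.\tag{2.3}$$
The second inequality holds for any $f$, because the kernel of $P_N$ has mean zero. For the first, normalize the middle quantity to $1$. Then $\|P_{\le N}f\|_\infty\lesssim N^a$ and $[P_{>N}f]_{a+\sigma}\lesssim N^{-\sigma}$, so $|\{|f|>CN^a\}|\lesssim N^{-n}$.

Since $5/4<m$, multiplication by $W$ maps $\dot H^{1\pm1/4}$ to $\dot H^{-1\pm1/4}$ with norm $\lesssim[W]_2$. Hence
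$$N^{-1}\|P_N(Wf)\|_2\lesssim[W]_2\sum_M\rho_{NM}^{1/4}M\|P_Mf\|_2.\tag{2.4}$$

Fix $p=\frac{2(n+1)}{n-2}$. Choose $0<\kappa<1/4$ so that $p\kappa<\alpha$ and $s:=2/p+\kappa<1$. Put
$$\gamma=1-\kappa,\qquad a_0=m-\gamma-s=m-1-2/p>0.$$
Define
$$\|f\|_B=\sup_{y\ne0}|y|^{-s}[D_yf]_{m-\gamma},\qquad \|u\|_{X(I)}^p=\int_I\|u(t)\|_B^p\,dt,\qquad \nu_u(I)=\big\|[V(u)]_{2\gamma}\big\|_{L^{1/\kappa}(I)}.$$
The last two quantities are scale invariant. Bernstein's inequality gives
$$\|P_Nf\|_B\lesssim N^{1+2/p}\|P_Nf\|_2.\tag{2.5}$$

**Lemma 2.1.** Let $\|f\|\le A$. The following hold with constants depending on $A$.

(a) $[V(f)]_{2\gamma}\lesssim\|f\|_B^{p\kappa}$ and $\|f\|_q^q\lesssim\|f\|_B^p$. In particular, $\nu_u(I)\lesssim\|u\|_{X(I)}^{p\kappa}$ if $\sup_I\|u\|\le A$.

(b) $\|e^{it\Delta}f\|_{X(I)}\lesssim\|f\|^s\sup_{t\in I}[e^{it\Delta}f]_{m-1}^{1-s}\lesssim\|f\|$.

(c) If $iu_t+\Delta u=F_k(u)$ on $I\ni t_0$ and $\sup_I\|u\|\le A$, then, uniformly in $k\le\infty$,
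$$\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{X(I)}\lesssim\|u\|_{X(I)}^{1+p\kappa}.$$

(d) $[P_NF(f)]_{m+5/4}\lesssim N^{-1/4}$.

(e) $\|P_NF(f)\|_2\lesssim N^{5/4}\|f\|_{L^2(|x|\le R)}^{1/4}+N^{1-b/4}R^{-b/4}$ for all $R>0$.

*Proof.* (a) By (2.3), $[f]_{a_0}\lesssim\|f\|_B$. Interpolate with $[f]_{m-1}\lesssim A$, using
$$2\gamma-b=p\kappa a_0+(\alpha-p\kappa)(m-1),\qquad \tfrac nq=\tfrac pq a_0+(1-\tfrac pq)(m-1).$$
This gives $[|f|^\alpha]_{2\gamma-b}\lesssim\|f\|_B^{p\kappa}$, and both claims.

(b) Let $\sigma=2/(sp)<1$. Since $s(m-\sigma)+(1-s)(m-1)=m-\gamma$, interpolation applied to $D_yg$ gives
$$\|g\|_B\lesssim\|\nabla g\|_{n/(m-\sigma)}^s[g]_{m-1}^{1-s}.$$
Now apply (T1) to $\nabla e^{it\Delta}f$ in $S_\sigma$.

(c) For $0\le\sigma\le1$ and $f_y=f(\cdot+y)$,
$$|D_yF_k(f)|\lesssim|x|^{-b}(|f|^\alpha+|f_y|^\alpha)|D_yf|+|y|^\sigma\big(|x|^{-b-\sigma}+|x+y|^{-b-\sigma}\big)|f_y|^{\alpha+1}.\tag{2.6}$$
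Take $\sigma=s$. The bounds in the proof of (a) give $[D_yF_k(f)]_{m+\gamma}\lesssim|y|^s\|f\|_B^{1+p\kappa}$. By (2.2), the $B$ norm of the Duhamel term is at most
$$C\int_I|t-t'|^{-\gamma}\|u(t')\|_B^{1+p\kappa}\,dt'.$$
Convolution with $|t|^{-\gamma}$ maps $L^{p/(1+p\kappa)}$ to $L^p$, which proves (c).

(d) Take $\sigma=1/4$ in (2.6) and use $[D_yf]_{m-3/4}\lesssim|y|^{1/4}\|f\|$. This gives $[D_yF(f)]_{m+5/4}\lesssim|y|^{1/4}$. Apply the second inequality in (2.3).

(e) We have
$$[1_{|x|\le R}F(f)]_{m+5/4}\lesssim[1_{|x|\le R}f]_{m-3/4}\lesssim\|f\|_{L^2(|x|\le R)}^{1/4},\qquad [1_{|x|>R}F(f)]_{m+1-b/4}\lesssim R^{-b/4}.$$
Apply Bernstein's inequality to each piece. ∎

## 3. Local theory

**Lemma 3.1.** There is $r_0>0$ with the following property. Let $\mathcal C\subset\dot H^1$ be compact, and let $f_1(t),f_2(t)$ stay within distance $r_0$ of $\mathcal C$ on an interval $I\ni t_0$ with $|I|\le1$. Suppose $w\in L^\infty(I;H^1)$ solves $iw_t+\Delta w=G+R$, where $|G|\le(1+\alpha)(V(f_1)+V(f_2))|w|$. Then
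$$\|w\|_{S_0\cap S_1}\le C(\mathcal C)\big(\|w(t_0)\|_2+\|R\|_{S_1'}\big).$$

*Proof.* Cover $\mathcal C$ by finitely many $r_0$-balls with centres $g\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Since $V(f)\lesssim V(f-g)+V(g)$, we have $|G|\le(W+C(\mathcal C))|w|$ with $\sup_t[W]_2\lesssim r_0^\alpha$. Estimate the first part in $S_1'$ and the second in $S_0'$. For small $r_0$, both are absorbed in (T1) on intervals of length $c(\mathcal C)$. Then iterate. ∎

By (2.1) and Lemma 3.1, solutions of (1.1) are unique. The next lemma replaces the usual estimate for $\nabla F(u)$.

**Lemma 3.2.** Let $u\in C([0,T];\dot H^1)$ solve $iu_t+\Delta u=F_k(u)$, with $k\le\infty$ and $\sup\|u\|\le A$. Suppose $\nu:=\nu_u([0,T])\le\nu_0(A)$, where $\nu_0(A)$ is sufficiently small. Put
$$z=u-e^{it\Delta}u(0),\qquad z_N=\sup_tN\|P_Nz(t)\|_2,\qquad c_N=\sum_M\rho_{NM}^{1/8}M\|P_Mu(0)\|_2.$$
Then
$$z_N\le C(A)\nu,\qquad z_N\le C(1+\|u(0)\|^\alpha)\,c_N.\tag{3.1}$$
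The second constant is independent of $A$, and both are independent of $k$ and $T$. Note that $\|c_N\|_{\ell^2}\lesssim\|u(0)\|$.

*Proof.* Fix $N$ and put $h=N^{-2}$. Let $g_N$ be the supremum of $N\int_J\|P_NF_k(u)\|_2\,dt$ over intervals $J\subset[0,T]$ with $|J|\le h$. If $h>T/2$, Duhamel's formula gives $z_N\le2g_N$.

Suppose $h\le T/2$. The function $w(t)=u(t+h)-u(t)$ belongs to $C([0,T-h];H^1)$. By (2.1) and Hölder's inequality,
$$\|iw_t+\Delta w\|_{S_\gamma'}\lesssim\nu\|w\|_{S_\gamma}.$$
For small $\nu$, (T1) therefore gives $\|w(t)-e^{it\Delta}w(0)\|_2\lesssim\nu\|w(0)\|_2$. Now use the identity
$$(e^{ih\Delta}-1)z(t)=\big(w(t)-e^{it\Delta}w(0)\big)+e^{it\Delta}z(h)-\big(z(t+h)-e^{ih\Delta}z(t)\big).$$
The last two terms are Duhamel integrals over intervals of length $h$. On the Fourier support of $P_N$ we have $h|\xi|^2\in[1/4,4]$, so $|e^{-ih|\xi|^2}-1|\gtrsim1$. This controls $P_Nz(t)$ for $t\le T-h$. One more Duhamel step covers $[T-h,T]$. Hence
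$$z_N\lesssim g_N+\nu N\|u(h)-u(0)\|_2.\tag{3.2}$$

*First bound.* Since $\|u_t\|_{\dot H^{-1}}\le C(A)$, interpolation gives $N\|u(h)-u(0)\|_2\le C(A)$. Bernstein's inequality gives
$$\|P_NF_k(u)\|_2\lesssim N^{1-2\kappa}[V(u)]_{2\gamma}[u]_{m-1}.$$
Thus $g_N\lesssim A\nu$, by Hölder's inequality in time. This proves the first bound. By (2.3), it also gives $\sup_t[z]_{m-1}\le C(A)\nu$.

*Second bound.* For $\epsilon>0$ let $\tilde c_N=c_N+\epsilon$ and $\zeta=\sup_Nz_N/\tilde c_N<\infty$. We have $\tilde c_M\le\rho_{NM}^{-1/8}\tilde c_N$.

Let $u_L=e^{it\Delta}u(0)$. Splitting according to whether $|z|>|u_L|$, write $F_k(u)=W_1z+W_2u_L$ with $|W_1|\lesssim V(z)$ and $|W_2|\lesssim V(u_L)$. By (2.4),
$$g_N\le\sup_tN^{-1}\|P_NF_k(u)\|_2\lesssim\Gamma\tilde c_N,\qquad \Gamma=(C(A)\nu)^\alpha\zeta+\|u(0)\|^\alpha.$$
Next write $u(h)-u(0)=(e^{ih\Delta}-1)u(0)+z(h)$. Estimate $P_Mz(h)$ by Duhamel's formula for $M\le N$, and by $z_M/M$ for $M>N$. This gives
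$$N\|u(h)-u(0)\|_2\lesssim c_N+\sum_{M\le N}\tfrac MN\Gamma\tilde c_M+\sum_{M>N}\tfrac NM\zeta\tilde c_M\lesssim(1+\Gamma+\zeta)\tilde c_N.$$
So $\zeta\lesssim\Gamma+\nu(1+\Gamma+\zeta)$. For $\nu\le\nu_0(A)$ we conclude that $\zeta\lesssim1+\|u(0)\|^\alpha$. Let $\epsilon\to0$. ∎

For radial $\phi\in C_c^\infty$ that is constant near $0$, put $r=|x|$ and
$$\mathcal Z_\phi(f)=\operatorname{Im}\int\phi\,\bar f\,x\cdot\nabla f,$$
$$\mathcal K_\phi(f)=\int\phi\big(|\nabla f|^2+\mu V(f)|f|^2\big)+r\phi'\Big(|\partial_rf|^2+\frac{\mu\alpha V(f)|f|^2}{2(\alpha+2)}\Big)-\frac14|f|^2\Delta(n\phi+r\phi').$$

**Proposition 3.3.** Theorem A holds. Every solution belongs to $X(I)$ for compact $I$ in its lifespan, and satisfies
$$\tfrac d{dt}\mathcal Z_\phi(u)=2\mathcal K_\phi(u).\tag{3.3}$$
If a maximal solution is bounded in $\dot H^1$ and has finite $X$ norm on its forward lifespan $[0,T_+)$, then $T_+=\infty$ and it scatters forward. The same holds backward.

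*Proof.* **Uniform bounds.** Let $u_{0,k}$ be the sharp Fourier restriction of $u_0$ to $1/k\le|\xi|\le k$. Let $u_k$ be the solution from (T2) with this datum. It belongs to $X$ on compact intervals, since $H^2\subset B$ by (2.5).

Take $A$ to be a large multiple of $(1+\|u_0\|)^{1+\alpha}$, and then take $\eta=\eta(A)$ small. Choose $I=[0,T]$ with $\|e^{it\Delta}u_0\|_{X(I)}<\eta$. By Lemma 2.1(b), the same inequality holds for $u_{0,k}$ when $k$ is large.

Suppose that $\sup\|u_k\|\le A$ and $\|u_k\|_X\le2\eta$ on $[0,T']\subset I$. Lemmas 2.1 and 3.2 improve these bounds to $A/2$ and $3\eta/2$. By continuity they hold on all of $I$, and
$$\sup_IN\|P_Nu_k\|_2\lesssim_Ac_N,\tag{3.4}$$
where $c_N$ is the sequence associated with $u_0$.

**Convergence.** We have $|F_k(u_k)-F(u_k)|\le k^{1-1/\gamma}V(u_k)^{1/\gamma}|u_k|$. Moreover, $[V(u_k)^{1/\gamma}]_2$ is bounded in $L^{\gamma/\kappa}(I)\subset L^2(I)$. Hence $F_k(u_k)-F(u_k)\to0$ in $S_1'$.

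Let $z^k=u_k-e^{it\Delta}u_{0,k}$. By (2.1), the difference $F(u_k)-F(u_l)$ is a sum of two terms. One has $S_\gamma'$ norm $\lesssim_A\eta^{p\kappa}\|z^k-z^l\|_{S_\gamma}$. The other has $S_1'$ norm $\lesssim_AT^{1/2}\|u_{0,k}-u_{0,l}\|$. By (T1), $z^k$ is Cauchy in $C(I;L^2)$.

Together with the square-summable bound (3.4), this shows that $u_k$ converges in $C(I;\dot H^1)$. The limit solves (1.1), and it lies in $X(I)$ by Fatou's lemma. Time reversal and uniqueness give the maximal solution.

If $u_0^j\to u_0$ in $\dot H^1$, the same $A,\eta,T$ work for large $j$, and the corresponding sequences $(c_N)$ converge in $\ell^2$. The same difference estimate then proves continuous dependence.

**Identities.** The usual virial computation applies to the $H^2$ solutions $u_k$. It gives (3.3), with the nonlinear terms of $\mathcal K_\phi$ replaced by
$$\mu\int\tfrac12\operatorname{div}(\phi x)\big(\min(V(u_k),k)|u_k|^2-2G_k(x,u_k)\big)-\phi\,x\cdot(\nabla_xG_k)(x,u_k).$$
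This integrand and $G_k(x,u_k)$ are both $O(V(u_k)|u_k|^2)$. They equal their untruncated versions where $V(u_k)\le k$. Since $V(u_k)|u_k|^2\to V(u)|u|^2$ in $L^1_x$, energy conservation and the integrated form of (3.3) pass to the limit.

**Scattering.** Under the stated hypothesis, $\nu_u([T,T_+))\to0$ as $T\to T_+$. The first bound in (3.1) shows that each $P_Ne^{-it\Delta}u(t)$ is Cauchy in $L^2$ as $t\to T_+$. The second gives a square-summable majorant for $N\|P_Nu(t)\|_2$. So $e^{-it\Delta}u(t)$ converges in $\dot H^1$. If $T_+$ were finite, the solution would extend past it. ∎

## 4. Variational estimates

In this section $\mu=-1$. The energy is $C^2$ on $\dot H^1$, with $E'(Q)=0$ and Hessian
$$Hv=-\Delta v-V(Q)v-\alpha V(Q)\operatorname{Re}v.$$
In particular $HQ=\alpha\Delta Q$. Expanding $\mathcal D(Q+\epsilon v)\ge0$ to second order gives
$$\langle Hv,v\rangle\ge0\quad\text{whenever }(v,Q)=0.\tag{4.1}$$
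Hölder's inequality and (T3) give
$$\int V(f)|g|^2\le\Big(\frac{\|f\|_*}{\|Q\|}\Big)^\alpha\|g\|_*^2\le\Big(\frac{\|f\|}{\|Q\|}\Big)^\alpha\|g\|^2.\tag{4.2}$$
For $f\in\mathcal A$ define $\delta(f)=1-\|f\|^2/\|Q\|^2\in[0,1]$.

**Lemma 4.1.** For $f\in\mathcal A$,
$$E(Q)-E(f)\lesssim\delta(f),\qquad \operatorname{dist}_{\dot H^1}(f,\mathcal Q)\lesssim\delta(f),\qquad \|\Delta f-F(f)\|_{\dot H^{-1}}\lesssim\delta(f).$$
Moreover, $|\operatorname{Im}(\bar f\nabla f)|\le|f|\Theta$ for some $\Theta$ with $\|\Theta\|_2\lesssim\delta(f)$.

*Proof.* Write $\delta=\delta(f)$. The first bound follows from $\mathcal P(f)\le\mathcal P(Q)$.

For the second we may assume that $\delta$ is small. The inequality $E(f)\le E(Q)$ says that $\mathcal P(f)/\mathcal P(Q)\ge1-\frac{\alpha+2}2\delta$. Hence $\mathcal D(|f|)\le\mathcal D(f)\lesssim\delta^2$ and $\|f\|_*=\|Q\|+O(\delta)$. By (T3), after rescaling, $|f|=Q+O(\delta)$ in $\dot H^1$.

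Rotate the phase so that $f=f_1+if_2$ with $f_1,f_2$ real and $(f_2,Q)=0$. Put $\tilde V=(\|Q\|/\|f\|_*)^\alpha V(f)$. Then
$$\mathcal D(f)=\sum_{j=1}^2\Big(\|f_j\|^2-\int\tilde Vf_j^2\Big),$$
and by (4.2) the $j$-th term is at least $\mathcal D(f_j)\ge0$.

By (4.1), $\int V(Q)f_2^2\le\|f_2\|^2/(1+\alpha)$. Also $[\tilde V-V(Q)]_2\to0$ as $\delta\to0$. It follows that $\|f_2\|\lesssim\delta$. Since $\mathcal D(f_1)\lesssim\delta^2$ and $\|f_1\|=\|Q\|+O(\delta)$, (T3) gives $f_1=\pm Q_\lambda+O(\delta)$. This proves the second bound. The third follows because $F$ is Lipschitz on bounded sets.

Finally, after a symmetry write $f=Q+v$ with $\|v\|\lesssim\delta$. Then
$$\operatorname{Im}(\bar f\nabla f)=\operatorname{Im}(\bar f\nabla v)-(\operatorname{Im}f)\nabla Q.$$
We have $|\nabla Q|\lesssim Q/|x|$, $|\operatorname{Im}f|\le\min(|f|,|v|)$ and $Q\le2\max(|f|,|v|)$. So $\Theta=|\nabla v|+C|v|/|x|$ works, by Hardy's inequality. ∎

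If $f\in\mathcal A$ and $\|f\|=\|Q\|$, then $f\in\mathcal Q$, so $f$ is stationary. By uniqueness, continuity and energy conservation, $\mathcal A$ is therefore invariant under the flow.

**Lemma 4.2.** There is $r_1>0$ such that, if $Q+v\in\mathcal A$ and $\|v\|\le r_1$, then
$$\|v\|^2\lesssim\int V(Q)|v|^2,\qquad \|v\|\lesssim\|v\|_2,\qquad \|v\|\lesssim\|v\|_{\dot H^{-1}}.$$

*Proof.* The first bound follows from $0\ge E(Q+v)-E(Q)=\frac12\langle Hv,v\rangle+o(\|v\|^2)$. Since $V(Q)\in L^{n/2}$, we have $\int V(Q)|v|^2\le\epsilon\|v\|^2+C_\epsilon\|v\|_2^2$, which gives the second. The third follows from $\|v\|_2^2\le\|v\|\,\|v\|_{\dot H^{-1}}$. ∎

## 5. Concentration and the virial estimate

We treat two settings together.

* **Setting I.** Here $\sup_t\|u(t)\|\le A$, with $A<\|Q\|$ if $\mu=-1$. Put $d(t)=1$. Constants may depend on $A$. This covers Theorem C, by energy conservation when $\mu=1$.
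* **Setting II.** Here $\mu=-1$ and $u_0\in\mathcal A$. Put $A=\|Q\|$ and $d(t)=\delta(u(t))$.

In both settings $d$ is continuous, $0\le d\le1$, and
$$\|u_t\|_{\dot H^{-1}}\lesssim d(t),\qquad |\operatorname{Im}(\bar u\nabla u)|\le|u|\Theta\quad\text{with }\|\Theta(t)\|_2\lesssim d(t).\tag{5.1}$$

Say that $f$ is *$K$-concentrated at scale $\lambda$* if $\|f\|_{L^2(|x|\le K\lambda)}\ge\lambda/K$.

**Lemma 5.1.** Let $\|f\|\le A$.

(a) If $f$ is $K$-concentrated at scales $\lambda_1,\dots,\lambda_l$ with $\lambda_{j+1}\le\lambda_j/2$, then $l\le C(K)$.

(b) There is $\epsilon(K)>0$ such that, if $f$ is $K$-concentrated at scale $\lambda$ and $\|f-e^{i\theta}Q_{\lambda'}\|\le\epsilon(K)$, then $\lambda'\sim_K\lambda$.

(c) If $u(t_1)$ is $K$-concentrated at scale $\lambda$ and $|\int_{t_1}^{t_2}d|\le L\lambda^2$, then $u(t_2)$ is $C(K,L)$-concentrated at scale $\lambda$.

*Proof.* Hardy's inequality gives $\|f\|_{L^2(|x|\le R)}\lesssim R$. So concentration at scale $\lambda$ implies
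$$\int_{c(K)\lambda\le|x|\le K\lambda}\frac{|f|^2}{|x|^2}\ge\frac1{2K^4}.$$
In (a), these annuli have bounded overlap, and Hardy's inequality bounds their number. In (b), the annulus must carry a fixed part of the finite integral $\int Q_{\lambda'}^2/|x|^2$. This forces $\lambda'\sim_K\lambda$.

For (c), let $\chi_R$ be a standard cutoff, equal to $1$ on $|x|\le R$ and supported in $|x|\le2R$. By (5.1),
$$\Big|\frac d{dt}\|\chi_Ru\|_2^2\Big|=4\Big|\int\chi_R\nabla\chi_R\cdot\operatorname{Im}(\bar u\nabla u)\Big|\lesssim\frac{d(t)}R\|\chi_Ru\|_2.$$
Thus $\|\chi_Ru(t_2)\|_2\ge\lambda/K-CL\lambda^2/R$ for $R\ge K\lambda$. Take $R$ to be a large multiple of $\lambda$. ∎

**Lemma 5.2.** Suppose that, for each $t\in[t_1,t_2]$, $u(t)$ is $K$-concentrated at some scale at most $\Lambda$. Then
$$\int_{t_1}^{t_2}d(t)\,dt\le C(K)\Lambda^2\big(d(t_1)+d(t_2)\big).$$

*Proof.* Rescale so that $\Lambda=1$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$ put $\chi=\psi(L^{-1}\log|x|)$ and $\phi=\chi^2$.

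By (5.1) and Hardy's inequality, $|\mathcal Z_\phi(u(t))|\le C_Ld(t)$. By (3.3), it suffices to find $L=L(K)$ such that $\mathcal K_\phi(f)\gtrsim_Kd(t)$ for $f=u(t)$.

We have $(r\partial_r)^j\chi=O(1/L)$ for $j=1,2,3$. Hardy's inequality gives
$$\mathcal K_\phi(f)=\|\chi f\|^2+\mu\int V(f)|\chi f|^2+O(1/L).$$
It also gives $\|\chi f\|^2\gtrsim K^{-4}$ once $e^L\ge K$. By (4.2), taking $L$ large proves the claim in Setting I. It also proves it in Setting II when $\delta(f)\ge\delta_0$, for any fixed $\delta_0>0$ and $L\ge L(K,\delta_0)$.

Now suppose $\delta=\delta(f)\le\delta_0$, with $\delta_0$ small depending on $K$. By Lemmas 4.1 and 5.1(b),
$$f=g+v,\qquad g=e^{i\theta}Q_{\lambda'},\qquad \|v\|\lesssim\delta,\qquad \lambda'\le C(K).$$
Let $\mathcal R(f)=\mathcal K_\phi(f)-(\|f\|^2-\mathcal P(f))$. Applying (3.3) to the stationary solution $g$ shows that $\mathcal R(g)=0$.

The functional $\mathcal R$ is an integral over $|x|\ge e^L$ of the densities $|\nabla f|^2$, $|\partial_rf|^2$, $|f|^2/|x|^2$ and $V(f)|f|^2$, with coefficients bounded uniformly in $L$. The integrals of these densities for $g$ over that region tend to $0$ as $L\to\infty$, uniformly for $\lambda'\le C(K)$. Using $\big||g+v|^{\alpha+2}-|g|^{\alpha+2}\big|\lesssim|g|^{\alpha+1}|v|+|v|^{\alpha+2}$ and Hölder's inequality, we get
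$$|\mathcal R(f)|\le o_{L\to\infty}(1)\,\delta+C\delta^2.$$
On the other hand, (4.2) gives $\|f\|^2-\mathcal P(f)\gtrsim\delta$. Choose $\delta_0$ small first, and then $L$ large. ∎

By Lemma 2.1(c), we can fix $\eta>0$ so that
$$\|u\|_{X(I)}=\eta,\quad t_0\in I\quad\Longrightarrow\quad\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{X(I)}\le\eta/8.\tag{5.2}$$
A *cell* is a compact interval $I$ with $\|u\|_{X(I)}=\eta$. Its *scale* is $\lambda(I)=|I|^{1/2}$. Cells are *consecutive* if each begins where the previous one ends. Given $K_0$, a cell is *good* if $u(t)$ is $K_0$-concentrated at scale $\lambda(I)$ for every $t\in I$.

**Lemma 5.3.** There are constants $K_0,J_0$ such that any sequence of consecutive cells contains at most $J_0$ cells that are not good.

*Proof.* We may assume that the sequence is finite, with union $[T_1,T_2]$. Discard the cells on which one of the two free waves $e^{i(t-T_j)\Delta}u(T_j)$ has $X$ norm greater than $\eta/8$. By Lemma 2.1(b), there are $O(\eta^{-p})$ such cells.

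Let $I$ be a remaining cell, and rescale so that $|I|=1$. One half $I'$ of $I$ satisfies $\|u\|_{X(I')}\ge\eta/2$. By time reversal, assume that it is the right half. For a subinterval $J\subset J_*:=[T_1,\inf I]$, put
$$w_J(t)=\int_Je^{i(t-t')\Delta}F(u(t'))\,dt'.$$
By Duhamel's formula, $w_J$ is a free wave with $\|w_J\|\le2A$. By (5.2), $\|w_{J_*}\|_{X(I')}\ge\eta/4$.

Suppose $\operatorname{dist}(J,I')\ge L$. For $t\in I'$, (2.2) and Lemma 2.1(d) give
$$[P_Nw_J(t)]_{m-5/4}\lesssim N^{-1/4}\int_L^\infty\tau^{-5/4}d\tau\lesssim(NL)^{-1/4}.$$
Interpolating with $\|P_Nw_J\|_2\lesssim N^{-1}$ gives $[P_Nw_J(t)]_{m-1}\lesssim(N^2L)^{-1/5}$. By Lemma 2.1(b) and (2.5),
$$\|P_Nw_J\|_{X(I')}\lesssim\min\big(N^{2/p},\,(N^2L)^{-(1-s)/5}\big).\tag{5.3}$$

Apply (5.3) with $J=J_*$ and $L=1/2$. For a large constant $N_0$, the frequencies outside $[1/N_0,N_0]$ contribute at most $\eta/16$ to $\|w_{J_*}\|_{X(I')}$. For a large constant $L_0$, the part of $J_*$ at distance at least $L_0$ from $I'$ contributes at most $\eta/16$ at the remaining frequencies.

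The rest of $J_*$ has length at most $L_0$. By (2.5), there are therefore $N\in[1/N_0,N_0]$ and a time $t'$ within $L_0$ of $I'$ such that $\|P_NF(u(t'))\|_2\gtrsim1$. Lemma 2.1(e), with $R$ a large constant, shows that $u(t')$ is $K$-concentrated at scale $1$ for a constant $K$. Since $d\le1$, Lemma 5.1(c) transfers the concentration to every $t\in I$. ∎

## 6. Counting the cells

A *block* $J$ is a finite union of consecutive good cells. Let $\Lambda(J)$ be the largest scale of its cells, and let $\omega(J)=\int_Jd(t)\,dt$.

**Proposition 6.1.** There are constants $C_2,C_3\ge1$ with the following property. Call a block $J$ *flat* if all its cells have scale at least $\Lambda(J)/C_2$. Then every block splits into at most $C_3$ flat blocks.

*Proof.* **Step 1.** Lemma 5.2 gives
$$\omega(J)\le C_1\Lambda(J)^2.\tag{6.1}$$
By Lemma 5.1(c), there is a constant $K_1$ such that $u(t)$ is $K_1$-concentrated at scale $\Lambda(J)$ for every $t\in J$.

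**Step 2.** We claim that, for suitable $c_2\in(0,1)$ and $C_2$, every block with $\omega(J)\le c_2\Lambda(J)^2$ is flat. In Setting I there are no such blocks, since $\omega(J)=|J|\ge\Lambda(J)^2$.

In Setting II, rescale so that $\Lambda(J)=1$. The longest cell contains a time $t_0$ with $d(t_0)\le c_2$. By Lemmas 4.1 and 5.1(b), there is $g=e^{i\theta}Q_{\lambda'}$ with $\lambda'\sim1$ and $\|u(t_0)-g\|\lesssim c_2$.

For $t\in J$, (5.1) gives $\|u(t)-u(t_0)\|_{\dot H^{-1}}\lesssim c_2$. Since $\|u(t)\|\le\|g\|$, for every $N$ we have
$$\|u(t)-g\|^2\le2(g-u(t),g)\lesssim c_2+N^2c_2+\|P_{>N}g\|.$$
Choose $N$ large and then $c_2$ small. Then $\|u(t)-g\|\le\epsilon(K_0)$ throughout $J$. By Lemma 5.1(b), every cell of $J$ has scale comparable to $\lambda'\sim1$. This proves the claim.

**Step 3.** Let $J$ be a block that is not flat. Going from left to right, collect cells until their total $\omega$ first exceeds $c_2\Lambda(J)^2/4$. Split off the last collected cell as its own block, and start again.

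By (6.1), this produces at most $8C_1/c_2+1$ sub-blocks. Each is a single cell or has $\omega\le c_2\Lambda(J)^2/4$. By Step 2, each sub-block $J'$ is flat or satisfies $\Lambda(J')<\Lambda(J)/2$.

Repeat this on the sub-blocks that are not flat. Along a nested chain of non-flat blocks, $\Lambda$ at least halves at each step. At a time in the innermost block, Step 1 gives concentration at all these scales. Lemma 5.1(a) bounds the length of the chain. So the process has bounded depth and bounded branching. ∎

**Proof of Theorem B(1) and Theorem C.** In these cases $d\ge d_*>0$. We may take $d_*=1$ for Theorem C, and $d_*=c\varepsilon$ for Theorem B(1), by Lemma 4.1.

Let $J$ be a block with midpoint $t_*$, and write $\Lambda=\Lambda(J)$. For $0\le\tau\le|J|/2$ put $G(\tau)=\int_{t_*-\tau}^{t_*+\tau}d$. Lemma 5.2 gives $G\le C\Lambda^2G'$. Also $G(\Lambda^2/2)\ge d_*\Lambda^2$ and $G(|J|/2)\le C_1\Lambda^2$. Integrating $(\log G)'$ yields
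$$|J|\lesssim\Lambda^2\log(2/d_*).$$
A flat block therefore contains $O(\log(2/d_*))$ cells.

Now divide any compact interval $I$ of the lifespan into consecutive cells and one remainder of $X$ norm at most $\eta$. By Lemma 5.3 and Proposition 6.1, all but $J_0$ of the cells lie in at most $(J_0+1)C_3$ flat blocks. Hence
$$\|u\|_{X(I)}^p\lesssim\log(2/d_*),$$
uniformly in $I$. Proposition 3.3 gives global existence and scattering. Lemma 2.1(a) gives the $L^q$ bound. ∎

## 7. The threshold

From now on we are in Setting II.

### 7.1 Convergence to a ground state

**Proposition 7.1.** Let $u_0\in\mathcal A\setminus\mathcal Q$ and suppose $\|u\|_{X([0,T_+))}=\infty$. Then $T_+=\infty$ and $\Omega(t):=\int_t^\infty d<\infty$. After a phase rotation and rescaling, $v=u-Q$ satisfies
$$\|v(t)\|_{H^1}\sim\|v(t)\|\sim\Omega(t),\qquad \Omega(t)\le e^{-c(t-t')}\Omega(t')\tag{7.1}$$
for all large $t'\le t$. Here the constants may depend on $u$. Moreover, $u$ exists for all negative times and scatters backward.

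*Proof.* Divide $[0,T_+)$ into consecutive cells $I_1,I_2,\dots$. By Lemma 5.3, they are good from some index $j_0$ on.

By Proposition 6.1, for every $j_1$ the set $\{\log\lambda(I_j):j_0\le j\le j_1\}$ is covered by $C_3$ intervals of length $\log C_2$. An unbounded sequence would contain $C_3+1$ values pairwise more than $\log C_2$ apart. So the scales $\lambda(I_j)$ are bounded above and below, and $T_+=\infty$.

Lemma 5.2 now gives $\Omega<\infty$. Choose $t_k\to\infty$ with $d(t_k)\to0$. Applying Lemma 5.2 on $[t,t_k]$ gives $\Omega(t)\lesssim d(t)=-\Omega'(t)$ for large $t$. This proves the decay of $\Omega$.

By Lemmas 4.1 and 5.1(b), a subsequence of $u(t_k)$ converges in $\dot H^1$ to an element of $\mathcal Q$. We normalize this element to be $Q$. By (5.1), $\|v(t)\|_{\dot H^{-1}}\lesssim\Omega(t)$, so $u(t)\rightharpoonup Q$ in $\dot H^1$. Since $\|u(t)\|\le\|Q\|$, the convergence is strong. Lemma 4.2 then gives, for large $t$,
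$$\|v\|\lesssim\|v\|_{\dot H^{-1}}\lesssim\Omega\lesssim d\lesssim\|v\|.$$
This proves (7.1).

Suppose the backward $X$ norm were also infinite. Then $u$ would converge to elements of $\mathcal Q$ in both directions. Its orbit would lie in a compact subset of $\dot H^1\setminus\{0\}$, and so would be $K$-concentrated at scale $1$ for some $K$. Lemma 5.2 on $[-T,T]$, with $T\to\infty$, would give $d\equiv0$. This contradicts $u_0\notin\mathcal Q$. Now apply Proposition 3.3. ∎

In particular, every solution with data in $\mathcal A$ is global.

### 7.2 Sharpness, and existence of $Q^-$

Since $\langle HQ,Q\rangle<0$, there is a real $\varphi\in C_c^\infty$ with $\langle H\varphi,\varphi\rangle<0$ and $(\varphi,Q)>0$. Note that $\varphi\in\dot H^{-1}$, because $n\ge3$. For small $\tau>0$, the datum $Q-\tau\varphi$ lies in $\mathcal A$ and has energy at most $(1-c\tau^2)E(Q)$. Let $u^\tau$ be its solution.

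Fix $r\le\min(r_0,r_1,\|Q\|/2)$ so small that $\|f-Q\|\le r$ implies $\|f\|_{L^2(|x|\le1)}\gtrsim1$. Such $f$ also satisfy $\|f\|_q\gtrsim1$. By Theorem B(1), there is a first time $T_\tau>0$ at which $\|u^\tau-Q\|=r$.

Apply Lemma 3.1 to $u^\tau-Q$ on successive unit intervals, and use Lemma 4.2. This gives
$$r\lesssim\|u^\tau(T_\tau)-Q\|_2\le Ce^{CT_\tau}\tau.$$
So $\iint|u^\tau|^q\gtrsim T_\tau\gtrsim\log(1/\tau)$ for small $\tau$. Taking $\tau=C\sqrt\varepsilon$ proves **Theorem B(2)** for small $\varepsilon$. For the remaining $\varepsilon$, any fixed small nonzero solution suffices.

Next, Lemma 4.2, (5.1) and Lemma 5.2 give
$$r\lesssim\|u^\tau(T_\tau)-Q\|_{\dot H^{-1}}\lesssim\tau+\int_0^{T_\tau}\delta(u^\tau)\,dt\lesssim\tau+\delta(u^\tau(T_\tau)).\tag{7.2}$$
The functions $u^\tau(T_\tau+\cdot)$ are bounded in $\dot H^1$, and their time derivatives are bounded in $\dot H^{-1}$. Along a sequence $\tau\to0$ they converge, for every $t\le0$, weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. Call the limit $\tilde u(t)$.

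The nonlinearities are bounded in $L^{n/(m+1),2}$ and converge locally in measure, so they converge in $L^1_{\rm loc}$. Thus $\tilde u$ is a weakly continuous solution of Duhamel's formula, and $\|\tilde u(t)-Q\|\le r$ for $t\le0$.

By (7.2) and weak lower semicontinuity, $\|\tilde u(0)\|<\|Q\|$. The Brezis–Lieb lemma gives
$$E(u^\tau(T_\tau))=E(\tilde u(0))+E\big(u^\tau(T_\tau)-\tilde u(0)\big)+o(1).$$
The last energy is nonnegative by (4.2), since its argument has norm at most $2r\le\|Q\|$. So $\tilde u(0)\in\mathcal A\setminus\mathcal Q$.

Let $u_*$ be the global solution with datum $\tilde u(0)$. Then $u_*-\tilde u\in L^\infty_{\rm loc}H^1$, and Lemma 3.1 shows that $u_*=\tilde u$ for $t\le0$. In particular $\iint_{t\le0}|u_*|^q=\infty$, so $E(u_*)=E(Q)$ by Theorem B(1). Applying Proposition 7.1 to $\overline{u_*(-t)}$ produces $Q^-$.

### 7.3 Uniqueness of $Q^-$

It remains to show that any two solutions in $\mathcal A\setminus\mathcal Q$ satisfying (7.1) are time translates of each other. We work in $L^2$, where the difference estimates are Lipschitz for every $\alpha>0$. The linear step is an elementary index argument, in the spirit of Lin and Zeng [LZ].

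The linearized equation is $y_t=\mathcal Ly$, with $\mathcal L=-iH$. For large $\beta$, the map $H_\beta=H+\beta:H^1\to H^{-1}$ is a symmetric coercive isomorphism. Give $H^{-1}$ the equivalent real inner product $\langle H_\beta^{-1}(if),ig\rangle$. Then $-iH_\beta$, with domain $H^1$, is skew-symmetric and onto, hence skew-adjoint.

Its bounded perturbation $\mathcal L$ therefore generates a group $U(t)$ on $H^{-1}$. The group also acts on the domain $H^1$ and, by interpolation, on $L^2$. It preserves $\langle Hy,y'\rangle$ on $H^1$, as one sees by differentiating on $D(\mathcal L^2)$ and using density.

**Lemma 7.2.** There are $e_0>0$, a function $Y\in H^1$ with $(Y,Q)\ne0$, and a bounded real-linear projection $\Pi y=\ell(y)Y$ on $L^2$ commuting with $U(t)$, such that
$$U(t)Y=e^{-e_0t}Y,\qquad \|U(-t)(1-\Pi)\|_{L^2\to L^2}\lesssim1+t\quad(t\ge0).$$

*Proof.* We first note that
$$(y,Q)=0\ \text{ and }\ \langle Hy,y\rangle=0\quad\Longrightarrow\quad Hy=0.\tag{7.3}$$
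Indeed, by (4.1) and Cauchy–Schwarz, $Hy$ annihilates the hyperplane $(\cdot,Q)=0$. It also annihilates $Q$, since $\langle Hy,Q\rangle=-\alpha(y,Q)$.

*The decaying direction.* Let $v=Q^--Q$ and $y_k(t)=v(k+t)/\Omega(k)$ for $t\ge0$. By (7.1) and Lemma 4.2,
$$\|y_k(t)\|_{H^1}\lesssim e^{-ct},\qquad \int V(Q)|y_k(0)|^2\gtrsim1.$$
Since $E$ is $C^2$, we have $\partial_ty_k-\mathcal Ly_k\to0$ in $H^{-1}$, uniformly in $t$. A subsequence therefore converges weakly, for each $t$, to $U(t)Y$ for some $Y\in H^1$, and $\|U(t)Y\|_{H^1}\lesssim e^{-ct}$. The form $\int V(Q)|y|^2$ is weakly continuous because $V(Q)\in L^{n/2}$. So $Y\ne0$.

Let $\mathcal E=\{y\in H^1:U(t)y\to0\text{ in }H^1\text{ as }t\to\infty\}$. By conservation, $\langle Hy,y\rangle=0$ on $\mathcal E$. If $y\in\mathcal E$ and $(y,Q)=0$, then (7.3) gives $U(t)y=y$, so $y=0$. Hence $\mathcal E=\mathbb RY$ and $(Y,Q)\ne0$. Since $\mathcal E$ is invariant, $U(t)Y=e^{-e_0t}Y$ for some $e_0>0$. Complex conjugation gives $\mathcal L\bar Y=e_0\bar Y$.

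*The complement.* We have $\langle HY,\bar Y\rangle\ne0$. Otherwise (7.3) would apply to $Y-\bar Y$, giving $0=\mathcal L(Y-\bar Y)=-e_0(Y+\bar Y)$. That contradicts $(Y,Q)\ne0$.

So the form $\langle H\cdot,\cdot\rangle$ has signature $(1,1)$ on the span of $Y$ and $\bar Y$. Let $\mathcal E_c\subset H^1$ be the orthogonal complement of this span with respect to the form. It is invariant under $U(t)$. The form is nonnegative on $\mathcal E_c$, since (4.1) excludes a two-dimensional negative subspace.

For $y\in\mathcal E_c$, the functional $Hy$ annihilates $Y$ and $\bar Y$. Cauchy–Schwarz on $\mathcal E_c$ then gives $\|Hy\|_{H^{-1}}^2\lesssim\langle Hy,y\rangle$. By conservation,
$$\|\mathcal LU(t)y\|_{H^{-1}}\lesssim\|y\|_{H^1}.$$
Integrate in time, and use that the graph norm of $\mathcal L$ is equivalent to the $H^1$ norm. We obtain $\|U(t)y\|_{H^1}\lesssim(1+|t|)\|y\|_{H^1}$ on $\mathcal E_c$.

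Set $\ell(y)=\langle H\bar Y,y\rangle/\langle H\bar Y,Y\rangle$. It is bounded on $H^{-1}$, because $H\bar Y=ie_0\bar Y\in H^1$. We have proved the claimed bound on $H^1$. Conjugating with a resolvent of $\mathcal L$ gives it on $H^{-1}$, and interpolation gives it on $L^2$. ∎

**End of the proof of Theorem B(3).** Let each of $u_1,u_2$ be either $Q$ or a solution in $\mathcal A$ satisfying (7.1). For large $T_1,T_2$, put
$$w(t)=u_1(T_1+t)-u_2(T_2+t),\qquad t\ge0.$$
Below, $o(1)$ refers to $\min(T_1,T_2)\to\infty$.

The derivative of $z\mapsto|z|^\alpha z$ is $\alpha$-Hölder if $\alpha\le1$. If $\alpha>1$, it is locally Lipschitz with constant $O(|z|^{\alpha-1})$. In either case,
$$iw_t=Hw+R,\qquad |R|\le W|w|,\qquad \sup_t[W]_2=o(1).$$
Apply Lemma 3.1 on $[j,j+1]$, first to $w$ and then to $w(t)-U(t-j)w(j)$. This gives
$$w(j+1)=U(1)w(j)+R_j,\qquad \|R_j\|_2\le o(1)\|w(j)\|_2.$$

Choose $0<c<e_0$ no larger than the decay rates of $u_1-Q$ and $u_2-Q$. Then $\mathcal N=\sup_{j\ge0}e^{cj}\|w(j)\|_2$ is finite. By Lemma 7.2,
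$$w(k)=e^{-e_0k}\Pi w(0)+\sum_{0\le j<k}e^{-e_0(k-1-j)}\Pi R_j-\sum_{j\ge k}U(k-1-j)(1-\Pi)R_j.$$
Hence $\mathcal N\le C|\ell(w(0))|+o(1)\mathcal N$. Taking $k=0$ in the formula then gives
$$\|w(0)-\ell(w(0))Y\|_2\le o(1)\,|\ell(w(0))|.\tag{7.4}$$

Now let $u_1,u_2$ both be non-stationary. Put $v_j=u_j-Q$ and $\ell_j(t)=\ell(v_j(t))$. Apply (7.4) to the pair $(u_j,Q)$. It shows that $\ell_j(t)\ne0$ for large $t$, and that $v_j(t)/\ell_j(t)\to Y$ in $L^2$. By Lemma 4.2 this quotient is bounded in $\dot H^1$, so it also converges weakly there.

Since $\|u_j\|\le\|Q\|$, we have $(v_j,Q)\le0$. Therefore both $\ell_1(t)$ and $\ell_2(t)$ eventually have the sign of $-(Y,Q)$. They are continuous and tend to $0$. So there are arbitrarily large $T_1,T_2$ with $\ell_1(T_1)=\ell_2(T_2)$. By (7.4), $u_1(T_1)=u_2(T_2)$, and the two solutions are time translates.

Finally, let $u$ be any non-stationary threshold solution in $\mathcal A$. If its $X$ norm is finite, it scatters in both directions by Proposition 3.3. Otherwise, after a time reversal if necessary, Proposition 7.1 applies, and $u=Q^-$ up to symmetries. ∎
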